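# Priority Queue Layouts: Tight Bounds, Edge Density, and Excluded Minors

Claude

*Autonomous unpublished manuscript*

## Abstract

A *priority queue layout* of an edge-weighted graph orders the vertices and distributes the edges over priority queues keyed by weight. The *priority queue number* $\operatorname{pqn}(G)$ is the least number of queues that suffices for every weighting of $G$. Di Giacomo, Didimo, Förster, Ueckerdt, and Zink introduced this parameter and proved linear lower bounds for $K_{n,n}$ and $K_n$, with constants $0.191$ and $0.0955$. First, we show that $\operatorname{pqn}(K_{n,n})=(1-o(1))n$, and that $0.618n\le\operatorname{pqn}(K_n)\le0.98n$ for large $n$. Second, we extend the linear lower bound to all graphs: an $n$-vertex graph with priority queue number $k\geq 1$ has fewer than $14kn$ edges. Third, we characterize the minor-closed classes with bounded priority queue number; outerplanar graphs are not among them. Finally, we determine the largest priority queue number for each value of the pathwidth.

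## 1 Introduction

A linear layout places the vertices of a graph on a line and splits the edges into pages. During a sweep of the line, each page is kept in a data structure that receives an edge at its first endpoint and must release it at its second. Stacks give the book embeddings of Bernhart and Kainen [1], and queues give the layouts of Heath and Rosenberg [8]. In both models a page holds only linearly many edges, and planar graphs need only constantly many pages [6, 15].

Di Giacomo, Didimo, Förster, Ueckerdt, and Zink [5] proposed priority queues as the corresponding data structure for edge-weighted graphs. Up to rounding, they proved
$$\tfrac{3-\sqrt5}{4}\,n\le \operatorname{pqn}(K_{n,n})\le n\qquad\text{and}\qquad \tfrac{3-\sqrt5}{8}\,n\le\operatorname{pqn}(K_n)\le n-1 .$$
They described the graphs with priority queue number 1 by eight forbidden minors. They also showed that $p+1$ queues suffice for pathwidth $p$, whereas no constant suffices for treewidth 2. Their open problems ask for better bounds for $K_n$, for a bound on the edge density, and for further classes with bounded priority queue number, with outerplanar graphs as a candidate. We know of no later progress on these questions.

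**Our contribution.**

(i) We prove that $\operatorname{pqn}(K_{n,n})=n-O(n^{2/3}\log^{1/3}n)$, which raises the constant $0.191$ to the optimal value $1$. For $K_n$, we raise the lower constant to $(\sqrt5-1)/2$ and show that the upper bound $n-1$ is not asymptotically tight (Section 3).

(ii) We show that every graph of average degree $d>0$ has priority queue number greater than $d/28$. This is optimal up to the constant (Section 4).

(iii) For a tree $T$, let $T^\triangle$ arise by adding, for every edge $uv$, a new vertex adjacent to $u$ and $v$. We prove that a minor-closed class has bounded priority queue number if and only if it excludes some $T^\triangle$ (Section 5).

(iv) We improve the pathwidth bound to $p$ and show that this is attained (Section 6). We also answer some questions of [5] on fixed vertex orderings by reducing them to known results (Section 7).

Statements marked with (⋆) are proved in the appendix.

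## 2 PQ-Layouts

We use the model of [5]. Graphs are finite and simple. Let $G$ have edge weights $w\colon E(G)\to\mathbb R$ and a vertex ordering $\prec$. Two edges $uv$ and $u'v'$ *conflict* if
$$w(uv)>w(u'v')\qquad\text{and}\qquad u,u'\prec v\prec v'.$$
A *$k$-page PQ-layout* consists of a vertex ordering and a partition of the edges into $k$ possibly empty conflict-free sets, called *pages*. The least such $k$ is $\operatorname{pqn}(G,w)$, and $\operatorname{pqn}(G)=\max_w\operatorname{pqn}(G,w)$. This number is monotone under taking subgraphs, and it equals its maximum over the components of $G$.

A *$k$-inversion* is a sequence of edges $e_1,\dots,e_k$ of strictly increasing weights whose right endpoints satisfy $v_k\prec\dots\prec v_1$ and whose left endpoints all precede $v_k$. Its edges conflict pairwise, so it forces $k$ pages.

## 3 Priority Queue Number of Complete Graphs

We choose the weights at random and exclude all vertex orderings by a union bound. This requires a very small failure probability for each single ordering.

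Let $\Pi_1,\dots,\Pi_m$ be independent Poisson processes on $[0,1]$ with rates $t_1,\dots,t_m\ge0$. Let $L$ be the largest $r$ for which there are points $p_1<\dots<p_r$ with $p_j\in\Pi_{i_j}$ and $i_1>\dots>i_r$. We write $L_{m,t}$ if all rates equal $t$.

**Lemma 1 (⋆).** *(a) Permuting the rates does not change the distribution of $L$.*

*(b) For $m\ge1$, $t\ge0$, and $x>0$,*
$$\Pr\big[L_{m,t}\le 2\sqrt{mt}-t-x\big]\le\exp\big(-x^3/(16m)\big).$$

The typical value $2\sqrt{mt}-t$ for $t\le m$ is known; see Biane [2] and Gerin [7]. The tail bound in [7] has an exponent that is at most linear in $m$, which is too weak for a union bound over all orderings.

Throughout this section, let $\Delta=(n^2\ln n)^{1/3}$.

**Theorem 2.** *For $n\ge2$, we have $n-9\Delta\le\operatorname{pqn}(K_{n,n})\le n$.*

*Proof.* Let $A$ and $B$ be the two sides. The upper bound is from [5]: put $A$ before $B$ and use one page per vertex of $B$.

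The lower bound is trivial for $n<100$, so let $n\ge100$. Choose the weights independently and uniformly from $[0,1]$, and fix a vertex ordering. For a prefix of the ordering with $a$ vertices of $A$ and $b$ vertices of $B$, put $\varphi=a+b+\sqrt{ab}$. Take the longest prefix with $\varphi\le n$; it is non-empty. One more vertex increases $\varphi$ by at most $1+\sqrt n\le\Delta$, so $\varphi>n-\Delta$.

Consider the edges leaving this prefix. Each of the remaining $m_1=n-b$ vertices of $B$ receives $a$ of them. Each of the remaining $m_2=n-a$ vertices of $A$ receives $b$ of them. For now, replace the weights arriving at each such vertex by a Poisson process of rate $a$ or $b$, respectively. Index the processes from left to right, and consider the resulting variable $L$.

By Lemma 1(a), we may assume that the $m_1$ processes belonging to $B$ come last. Put
$$\gamma=\frac{\sqrt a}{\sqrt a+\sqrt b},\qquad t_1=\gamma a,\qquad t_2=(1-\gamma)b .$$
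Restrict the processes of $B$ to $[0,\gamma)$ and those of $A$ to $(\gamma,1]$. Concatenating optimal sequences in the two parts shows that $L$ is at least the sum of a copy of $L_{m_1,t_1}$ and a copy of $L_{m_2,t_2}$. (If $m_i=0$, then $t_i=0$ and we omit that term.)

Since $\varphi\le n$, we have $m_1\ge\sqrt a(\sqrt a+\sqrt b)$ and thus $m_1t_1\ge a^2$. Likewise, $m_2t_2\ge b^2$. Moreover, $t_1+t_2=a-\sqrt{ab}+b$. Therefore
$$\sum_{i=1}^2\big(2\sqrt{m_it_i}-t_i\big)\ge a+b+\sqrt{ab}>n-\Delta .$$
Lemma 1(b) with $x=4\Delta$ now gives $\Pr[L\le n-9\Delta]\le2n^{-4n}$.

Next, condition on every process having exactly as many points as its rate. A Poisson variable with integer mean $j\le n$ equals $j$ with probability at least $1/(\mathrm e\sqrt n)$. Hence the condition has probability at least $(\mathrm e^2n)^{-n}$. Under it, the points are distributed as the actual weights, and $L$ is the size of a largest inversion among the edges leaving the prefix.

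There are at most $(2n)^{2n}$ orderings. So the probability that some ordering has no inversion of size greater than $n-9\Delta$ is at most
$$(2n)^{2n}\,(\mathrm e^2n)^n\cdot2n^{-4n}=2\,(4\mathrm e^2/n)^n<1 .\qquad\blacksquare$$

By monotonicity, $\operatorname{pqn}(K_{m,n})=(1-o(1))\min\{m,n\}$ as $\min\{m,n\}\to\infty$.

**Theorem 3.** *For $n\ge2$, we have $\operatorname{pqn}(K_n)\ge\frac{\sqrt5-1}{2}\,n-5\Delta$.*

*Proof.* Again we may assume $n\ge100$ and choose uniform random weights. In a fixed ordering, take the prefix of length $a=\lceil(5-\sqrt5)n/10\rceil$. The Poisson version of the edges leaving it yields $L_{n-a,a}$. Since $a(n-a)\ge n^2/5$, we have
$$2\sqrt{a(n-a)}-a\ge\tfrac{\sqrt5-1}{2}\,n-1 .$$
Apply Lemma 1(b) with $x=4\Delta$, followed by the conditioning and the union bound from the previous proof. ∎

In contrast to $K_{n,n}$, one page per right endpoint is wasteful for $K_n$.

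**Theorem 4 (⋆).** *For all sufficiently large $n$, we have $\operatorname{pqn}(K_n)\le0.98n$.*

## 4 Edge Density of Graphs with Bounded Priority Queue Number

For a sparse graph, a union bound over all $n!$ orderings is too expensive. We keep only the elimination tree of the ordering. It turns out that the weights, together with a short code, determine this tree.

**Theorem 5.** *Let $k\ge1$. Every $n$-vertex graph $G$ with $\operatorname{pqn}(G)\le k$ has fewer than $14kn$ edges.*

The graph $K_{k,n-k}$ shows that this is optimal up to the factor 14.

*Proof.* We may assume that $G$ is connected. Suppose that it has $m=dn$ edges with $d\ge14k$. Choose the weights independently and uniformly from $[0,1]$. They are distinct almost surely, and we consider only distinct weights.

Every vertex ordering defines a rooted tree $T$ on $V(G)$. The root is the last vertex, and its subtrees are obtained recursively from the components that remain after deleting it. Let $C(v)$ consist of $v$ and its descendants. Descendants precede ancestors, and every edge of $G$ joins a vertex to one of its ancestors.

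For each non-root vertex $v$, choose an edge $f(v)$ of $G$ between $C(v)$ and the parent $u$ of $v$. It exists because $C(v)$ is a component of $G[C(u)]-u$ and $G[C(u)]$ is connected. These $n-1$ edges are distinct, and we denote their set by $F$. The *code* of a $k$-page layout records

- the set $F$,
- the right endpoint and the page of each edge of $F$, and
- for each vertex $v$, the page of $f(v)$ (page 1 for the root).

The number of codes is at most $\binom m{n-1}(2k^2)^n\le(2\mathrm edk^2)^n$.

**Claim 6.** *The code and the weights on $F$ determine $T$.*

*Proof.* Consider two layouts with the same code, for weightings that agree on $F$. Let $T$ and $T'$ be their trees. We show by induction from the leaves of $T$ that every vertex $v$ has the same set $C(v)$ and the same parent in both trees.

By induction, every child of $v$ in $T$ is a child of $v$ in $T'$ and has the same descendants there. In either tree, the number of children of $v$ is the number of edges of $F$ with right endpoint $v$. So $v$ has no further children in $T'$, and $C(v)$ is the same in both trees.

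If $C(v)=V(G)$, then $v$ is the root of both. Otherwise, let $g$ be the lightest edge of $F$ that leaves $C(v)$ and lies on the page recorded for $v$. In either layout, the endpoint of $g$ outside $C(v)$ is a proper ancestor of $v$. It must be the parent, as otherwise the heavier edge $f(v)$ would conflict with $g$. ◁

**Claim 7.** *Fix a code and the weights on $F$. The conditional probability that a $k$-page layout with this code exists is at most $\exp(9.16kn-m)$.*

*Proof.* We may assume that such a layout exists for some choice of the remaining weights. By Claim 6, its tree $T$ does not depend on that choice.

We split $T$ into groups. As long as some vertex of the remaining tree has at least $k$ proper descendants, take a lowest such vertex. The subtrees of its children have at most $k$ vertices each, so some union $P$ of them satisfies $k\le|P|\le2k-1$. Remove the *group* $P$ and denote the chosen vertex by $v_P$. We end with at most $n/k$ groups and a remainder of at most $k$ vertices.

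At most $(k-1)n$ edges lie inside a group or inside the remainder. Every other edge joins some group $P$ to $v_P$ or to an ancestor of $v_P$. Let $E_P$ be the set of such edges that have their left endpoint in $P$ and are not in $F$. The sets $E_P$ are disjoint and contain at least $m-kn$ edges in total.

Fix $P$ and let $N=|E_P|$. All left endpoints of $E_P$ precede all its right endpoints, and $T$ determines the order of the right endpoints. Let $\mu_u\le2k-1$ be the number of edges of $E_P$ ending at $u$. Listing the right endpoints by increasing edge weight gives a word that is uniformly distributed among $N!/\prod_u\mu_u!$ possibilities.

If $E_P$ fits on $k$ pages, then the letters of each page appear in weakly increasing order. The word is then determined by the page of each position and by the number of copies of each letter on each page. So the number of such words is at most
$$k^N\prod_u\binom{\mu_u+k-1}{\mu_u}\le\frac{(3k^2)^N}{\prod_u\mu_u!}.$$
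Thus $E_P$ fits on $k$ pages with probability at most $(3k^2)^N/N!\le\exp(3\mathrm ek^2-N)$. These events are independent for distinct groups. Multiplying gives the bound $\exp(3\mathrm ekn+kn-m)$, and $3\mathrm e+1<9.16$. ◁

Summing over all codes, a $k$-page layout exists with probability at most
$$\exp\Big(n\big(\ln(2\mathrm edk^2)+9.16k-d\big)\Big).$$
The coefficient of $n$ decreases in $d$. At $d=14k$ it is at most $4.34+3\ln k-4.84k<0$. Hence some weighting has no $k$-page layout. ∎

## 5 Characterizing Minor-Closed Classes with Bounded Priority Queue Number

We first construct layouts for graphs that exclude some $T^\triangle$ as a minor (Section 5.1). We then show that the graphs $T^\triangle$ need arbitrarily many pages (Section 5.2), and combine the two results (Section 5.3).

### 5.1 Graphs with Bounded Priority Queue Number

**Lemma 8.** *If deleting all bridges of $G$ leaves a graph with priority queue number $k$, then $\operatorname{pqn}(G)\le k+2$.*

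*Proof.* Assume that $G$ is connected, and fix the weights. Call the components left after deleting the bridges *pieces*. Contracting the pieces gives a weighted tree, which we root. Every weighted rooted tree has a one-page layout in which parents precede their children [5, Section 4.1].

In this layout, replace each node by a $k$-page layout of its piece, using the same $k$ pages for all pieces. Put the bridges on two new pages according to the parity of their depth in the tree.

Suppose that bridges $uv$ and $u'v'$ conflict, with $u,u'\prec v\prec v'$. Each piece contains the right endpoint of at most one bridge, so $v$ and $v'$ lie in different pieces. The two bridges do not conflict in the tree layout, so $u'$ lies in the piece of $v$. Hence their depths differ by one, and they are on different pages. ∎

A vertex set is *connected* if it is non-empty and induces a connected graph. A *double model* of a tree $X$ in $G$ is a family of disjoint connected *branch sets* $B_x$, $x\in V(X)$, with at least two edges between $B_x$ and $B_y$ for every $xy\in E(X)$.

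We use two results of Robertson and Seymour [12].

- **R.1** For every planar graph $H$, the $H$-minor-free graphs have bounded treewidth.
- **R.2** Let $G$ have treewidth less than $t$. If a family of connected vertex sets has no $D$ disjoint members, then some set of at most $(D-1)t$ vertices meets all its members.

Fix $c\ge1$ and let $D=c+2$. Let $X_0$ be a single vertex. For $h\ge1$, let $X_h$ consist of a root with $D$ children, each of which is the root of a complete $c$-ary tree of height $h-1$.

The induction and the layering in the next proof follow the treatment of excluded stars and trees by Hodor, La, Micek, and Rambaud [9]. The additional ingredient is Step 2, where the absence of bridges lets us handle double models.

**Lemma 9.** *If $G$ has treewidth less than $t$ and no double model of $X_h$, then $\operatorname{pqn}(G)\le h(2D^2t+2)$.*

*Proof.* We use induction on $h$. For $h=0$, the graph is empty. Let $h\ge1$ and $k=(h-1)(2D^2t+2)$. By Lemma 8, it suffices to lay out every connected bridgeless $G$ satisfying the hypothesis on $k+2D^2t$ pages.

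Call a connected set *large* if it contains a double model of $X_{h-1}$, and *small* otherwise. By induction, a small set induces a graph with priority queue number at most $k$.

*Step 1. There is no connected set $R$ together with $D$ disjoint large sets in $G-R$ that each send at least two edges to $R$.*

Suppose otherwise, and let $K$ be one of the large sets. Since $K$ is connected, we can enlarge the branch sets of its double model until they cover $K$. Fix two edges between $K$ and $R$. If $h\ge2$, merge two of the $D$ subtrees of the root into the root branch set, choosing them so that both edges then start in that branch set. We obtain a double model of the complete $c$-ary tree of height $h-1$ whose root branch set sends two edges to $R$. Together with $R$, these $D$ models form a double model of $X_h$, a contradiction.

*Step 2. For every connected set $R$, there is a set $Z\subseteq V(G)\setminus R$ with $|Z|\le D^2t$ such that every component of $G-R-Z$ adjacent to $R$ is small.*

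By Step 1 and R.2, some set $Y\subseteq V(G)\setminus R$ with $|Y|\le(D-1)t$ meets every large set of $G-R$ that sends at least two edges to $R$. Let $\mathcal K$ be the family of large components of $G-R-Y$ adjacent to $R$. Each member of $\mathcal K$ sends exactly one edge to $R$. That edge is not a bridge, so the member also has a neighbor in $Y$.

No vertex $y\in Y$ is adjacent to $D+1$ members $K_0,\dots,K_D$ of $\mathcal K$. Otherwise the connected set $R\cup K_0\cup\{y\}$ and the sets $K_1,\dots,K_D$ would contradict Step 1. Hence $|\mathcal K|\le D|Y|$.

Obtain $Z$ from $Y$ by adding, from each member of $\mathcal K$, its only vertex adjacent to $R$. Then $|Z|\le(D+1)(D-1)t$. Every component of $G-R-Z$ adjacent to $R$ lies in a small component of $G-R-Y$, and is therefore small.

*Step 3. The layout.*

Let $R_0=Z_0$ consist of one vertex, and let $A_0=\emptyset$. Given a connected set $R_{i-1}\ne V(G)$, apply Step 2 to obtain $Z$. Let $A_i$ be the union of the components of $G-R_{i-1}-Z$ adjacent to $R_{i-1}$. Let $Z_i\subseteq Z$ be the set of vertices outside $R_{i-1}\cup A_i$ with a neighbor in that set.

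Then $R_i=R_{i-1}\cup A_i\cup Z_i$ is connected and strictly contains $R_{i-1}$. Every edge leaving $R_i$ joins $Z_i$ to $A_{i+1}\cup Z_{i+1}$. Once $R_\ell=V(G)$, arrange the sets from left to right as
$$A_\ell,\ Z_\ell,\ A_{\ell-1},\ Z_{\ell-1},\ \dots,\ A_1,\ Z_1,\ Z_0 .$$
All components of $G[A_i]$ are small, so we can lay out the graphs $G[A_i]$ on $k$ common pages.

Every other edge has its right endpoint in some $Z_i$ and lies within the interval formed by $A_{i+1},Z_{i+1},A_i,Z_i$. Assign it to the page indexed by the parity of $i$ and the position of its right endpoint in $Z_i$. Two edges on such a page either share their right endpoint or lie in disjoint intervals, so they do not conflict. This uses at most $2D^2t$ further pages. ∎

**Lemma 10.** *For every tree $T$, the $T^\triangle$-minor-free graphs have bounded priority queue number.*

*Proof.* Let $T'$ arise from $T$ by subdividing every edge twice. We first show that a double model of $T'$ yields a $T^\triangle$ minor.

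Let $x,u,v,y$ be the path of $T'$ that replaces the edge $xy$. Two edges between $B_u$ and $B_v$ lie on a cycle $C$ within $B_u\cup B_v$. This cycle has length at least 3 because the graph is simple. Extend $B_x$ along a path in $B_u$ until it first meets $C$, and extend $B_y$ likewise in $B_v$. The two vertices reached are distinct, so $C$ can be contracted to a triangle through them. Different edges of $T$ use disjoint sets $B_u\cup B_v$, and we obtain $T^\triangle$.

Choose $c$ and $h$ with $T'\subseteq X_h$. A $T^\triangle$-minor-free graph then has no double model of $X_h$. Its treewidth is bounded by R.1, so Lemma 9 applies. ∎

### 5.2 Forbidden Minors for Bounded Priority Queue Number

We follow the two-stage plan that [5] uses for 2-trees: first force an inversion in a restricted kind of ordering, then enforce the restriction by taking many copies. The first stage, Lemma 11, is the argument of [5] transferred to trees. Their second stage attaches many vertices to one edge, which is impossible in an outerplanar graph, so we replace it.

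An ordering of a rooted tree is *upward* if every non-root vertex precedes its parent.

**Lemma 11.** *For every $k\ge1$, there is a weighted rooted tree $S_k$ of height $k$, with at most $2k^2$ children per vertex, such that every upward ordering contains a $k$-inversion whose lightest edge ends at the root.*

*Proof.* Let $S_1$ be a single edge. For $k\ge2$, join a root $r$ to children $a_1,\dots,a_{k^2}$ by edges of weight 0. Identify each $a_i$ with the roots of two copies of $S_{k-1}$. Rescale the weights of these copies, preserving their order, into $[i,i+1)$ and $[k^2+1-i,\,k^2+2-i)$, respectively.

Fix an upward ordering. By the Erdős–Szekeres theorem, there are children $b_0\prec b_1\prec\dots\prec b_{k-1}$ of $r$ with monotone indices. So we can select one copy of $S_{k-1}$ at each $b_j$, $j\ge1$, such that the weight intervals decrease with $j$. By induction, the copy at $b_j$ contains a $(k-1)$-inversion $I_j$ whose lightest edge $g_j$ ends at $b_j$.

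If all right endpoints of some $I_j$ follow $b_0$, then $b_0r$ followed by $I_j$ is a $k$-inversion. Otherwise every $g_j$ starts before $b_0$, and $(b_0r,g_{k-1},\dots,g_1)$ is a $k$-inversion. ∎

**Theorem 12.** *For every $k\ge1$, there is a tree $T$ with $(k+1)^{O(k)}$ vertices and $\operatorname{pqn}(T^\triangle)>k$.*

*Proof.* Let $S=S_{k+1}$ have weights $w_S$, and let $q=4k^3+1$. We build $T$ downwards from a copy of the root of $S$. Whenever $v$ is a copy of a vertex $u$ and $u'$ is a child of $u$, give $v$ a family of $q^2$ children $a_{ij}$ with $1\le i,j\le q$. All of them are copies of $u'$.

Let $b_{ij}$ be the third vertex of the triangle on $va_{ij}$ in $T^\triangle$. Set
$$w(va_{ij})=w_S(uu')+\varepsilon(i-j),\qquad w(vb_{ij})=j-i,\qquad w(a_{ij}b_{ij})=-i-j .$$
Here $\varepsilon>0$ is small enough to preserve all strict inequalities between weights of $S$.

Suppose that there is a $k$-page layout. We claim that every family contains a triangle whose last vertex is $v$. Assume not. Classify the triangles of the family by the pages of their three edges and by whether $v$ is their first or second vertex. This gives at most $2k^3$ classes. Since $q^2/2>2k^3q$, there are two triangles of the same class that either

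- have the same $i$ and both have their $b$-vertex last, or
- have the same $j$ and both have their $a$-vertex last.

Write them as $vyx$ and $vy'x'$, with last vertices $x\prec x'$. The edges $vx$ and $vx'$ share a page and have distinct weights, so $w(vx)<w(vx')$. In both cases, the definition of $w$ then gives
$$w(vy)>w(vy')\qquad\text{and}\qquad w(yx)>w(y'x').$$
If $y'\prec x$, then $yx$ and $y'x'$ conflict. Otherwise $v\prec x\prec y'$, so $v$ is first in $vy'x'$ and hence also in $vyx$. Then $v\prec y\prec y'$, and $vy$ conflicts with $vy'$. Either conflict lies within one page, which proves the claim.

Thus every family has a child $a_{ij}\prec v$. Choosing such children from the root downwards gives a copy of $S$ in upward order. By Lemma 11, it contains a $(k+1)$-inversion, a contradiction. ∎

### 5.3 Characterization

**Theorem 13.** *A minor-closed class has bounded priority queue number if and only if it excludes $T^\triangle$ for some tree $T$. In particular, the $H$-minor-free graphs have bounded priority queue number if and only if every cycle of $H$ is a triangle with a vertex of degree 2 in $H$.*

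*Proof.* The first statement follows from Lemma 10 and Theorem 12. It implies that the $H$-minor-free graphs have bounded priority queue number exactly when $H$ is a minor of some $T^\triangle$.

Every $T^\triangle$ satisfies the stated condition on cycles, and deletions and contractions preserve it. Conversely, let $H$ satisfy the condition. Its triangles are edge-disjoint, and deleting one vertex of degree 2 from each leaves a forest. If a tree $T$ contains this forest, then $H\subseteq T^\triangle$. ∎

Every $T^\triangle$ is a cactus, and hence outerplanar. So Theorem 12 answers the question of [5] on outerplanar graphs.

**Corollary 14.** *There are $n$-vertex outerplanar graphs with priority queue number $\Omega(\log n/\log\log n)$.*

## 6 PQ-Layouts of Graphs with Bounded Pathwidth

**Theorem 15.** *For $p\ge1$, the largest priority queue number of a graph of pathwidth at most $p$ is exactly $p$.*

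*Proof.* The upper bound refines the coloring argument of [5]. By Kinnersley's theorem [11], a graph of pathwidth at most $p$ has an ordering in which, at every gap between consecutive vertices, at most $p$ vertices on the right have a neighbor on the left.

For each vertex $v$ with an earlier neighbor, consider the interval of gaps between its first neighbor and $v$. Every gap lies in at most $p$ of these intervals, so they can be properly colored with $p$ colors. Assign each edge to the page given by the color of its right endpoint. The right endpoints of conflicting edges have intersecting intervals, so no page contains a conflict.

For the lower bound, we may assume $p\ge2$. Start with a set $A$ of $p$ vertices. For every ordering $a_1,\dots,a_p$ of $A$, add $p^2+1$ new vertices $x_1,\dots,x_{p^2+1}$ adjacent to all of $A$. With $\varepsilon=1/(p^2+2)$, set
$$w(x_sa_1)=-1+s\varepsilon,\qquad w(x_sa_2)=-2-s\varepsilon,\qquad w(x_sa_i)=-i\quad(i\ge3).$$
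This complete bipartite graph has pathwidth at most $p$.

Given a vertex ordering, consider the vertices added for the induced ordering of $A$. Suppose that two of them satisfy $x'\prec x\prec a_2$. If $x'\prec a_1$, then $(x'a_p,\dots,x'a_1)$ is a $p$-inversion. If not, then $(x'a_p,\dots,x'a_2,a_1x)$ is one.

In the remaining case, at least $p^2$ of these vertices follow $a_2$. By the Erdős–Szekeres theorem, $p$ of them have monotone indices. Their edges to $a_1$ or their edges to $a_2$ form a $p$-inversion. ∎

## 7 Fixed-Ordering PQ-Layouts

Fix the weights and the vertex ordering. Let $Q$ be the graph on $E(G)$ in which conflicting edges are adjacent, so that the least number of pages is $\chi(Q)$. Deciding $\chi(Q)\le k$ is NP-complete when $k$ is part of the input [5]. The following statements, left open there, follow quickly from known results.

**Proposition 16.** *The clique number $\omega(Q)$ is computable in polynomial time, and $\chi(Q)\le17\,\omega(Q)^4$. Deciding $\chi(Q)\le k$ is NP-complete for every fixed $k\ge4$.*

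*Proof.* The cliques of $Q$ are the inversions. A largest one is found by a longest-chain computation among the edges crossing each gap.

Place the vertices at $1,\dots,n$. Replace the weights by their ranks, breaking ties so that edges ending later are heavier; this does not change $Q$. For a small $\varepsilon>0$, represent an edge $g=uv$ with $u<v$ by the polygonal line through
$$(v+\varepsilon w(g),\,0),\qquad(v+\varepsilon w(g),\,w(g)),\qquad(u+\tfrac12,\,w(g)).$$
The line of $uv$ meets that of a lighter edge $u'v'$ exactly when $u'<v<v'$. After a reflection, this exhibits $Q$ as a grounded L-graph. Davies, Krawczyk, McCarty, and Walczak [4] proved $\chi\le17\omega^4$ for these graphs.

Finally, let $G$ be a matching and put $w(uv)=-u$ for $u<v$. Two edges then conflict exactly when they cross, so every circle graph occurs as $Q$. Unger [14] showed that $k$-coloring circle graphs is NP-complete for every $k\ge4$. Membership in NP is clear. ∎

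## 8 Open Problems

(i) We have not determined $\operatorname{pqn}(K_n)$ asymptotically. Does $\operatorname{pqn}(K_n)/n$ converge, and to which value in $[0.618,0.98]$? (ii) Is $n-\operatorname{pqn}(K_{n,n})$ bounded? (iii) What is the best constant in Theorem 5? (iv) The largest priority queue number of an $n$-vertex outerplanar graph is $\Omega(\log n/\log\log n)$, and it is $O(\log n)$ because the pathwidth is. What is its order of growth?

## Appendix

## A Omitted Proofs of Section 3

### Proof of Lemma 1

List the indices of all Poisson points in increasing order of the points. A given word $i_1\cdots i_N$ occurs with probability $\mathrm e^{-\sum_it_i}\,t_{i_1}\cdots t_{i_N}/N!$, and $L$ is the length of its longest strictly decreasing subsequence.

We use the RSK correspondence and the hook formulas; see [13, Chapter 7]. The number $L$ equals the number of rows of the RSK shape of the word. This shape equals $\lambda$ with probability
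$$\mathrm e^{-\sum_it_i}\,s_\lambda(t_1,\dots,t_m)/H(\lambda),$$
where $s_\lambda$ is the Schur polynomial and $H(\lambda)$ is the product of the hook lengths. Schur polynomials are symmetric, which proves (a).

Let $c(\square)$ be the column index minus the row index of a box. If all rates equal $\tau>0$, the hook-content formula turns the probability of $\lambda$ into $\mathrm e^{-m\tau}W(\lambda)$, where
$$W(\lambda)=H(\lambda)^{-2}\prod_{\square\in\lambda}\tau\big(m+c(\square)\big).$$

For a box that can be added to $\lambda$, let $p_\lambda(\square)=H(\lambda)/H(\lambda+\square)$. For a box that can be removed, let $q_\lambda(\square)=H(\lambda)/H(\lambda-\square)$. The branching rules give $\sum p_\lambda=1$ and $\sum q_\lambda=|\lambda|$. Kerov's expansions for the transition and co-transition measures [10] give the following identity of rational functions in $s$:
$$A_\lambda:=\sum_{\square\text{ addable}}\frac{p_\lambda(\square)}{s+c(\square)}\qquad\text{satisfies}\qquad\frac1{A_\lambda}=s-\sum_{\square\text{ removable}}\frac{q_\lambda(\square)}{s+c(\square)}.\tag{1}$$

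We prove (b) through a differential inequality. Equation (3) below is a discrete loop equation of the kind used in [3].

Fix an integer $k\ge0$ and a real $s$ with $k<s<m$. Let $P(\tau)=\Pr[L_{m,\tau}\le k]$, and let $\mathbb E$ denote expectation conditioned on $\lambda$ having at most $k$ rows. For such $\lambda$, every addable box has $c(\square)\ge-k$, so $A_\lambda>0$.

The definition of $W$ gives
$$W(\lambda)\,\tau\big(m+c(\square)\big)\,p_\lambda(\square)=W(\lambda+\square)\,q_{\lambda+\square}(\square).$$
We sum this over shapes with at most $k$ rows. The only addition that leaves this family is that of the first box of row $k+1$, which has $c(\square)=-k$. Hence there is a number $r=r(\tau)$ such that every function $g$ satisfies
$$\mathbb E\sum_{\square\text{ addable}}\tau(m+c)\,p_\lambda(\square)\,g(c)=\mathbb E\sum_{\square\text{ removable}}q_\lambda(\square)\,g(c)+r\,g(-k),\tag{2}$$
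where $c=c(\square)$.

Taking $g=1$ gives $r=m\tau-\mathbb E|\lambda|$. Differentiating $P(\tau)=\mathrm e^{-m\tau}\sum_\lambda W(\lambda)$ then shows that $r=-\tau P'(\tau)/P(\tau)$.

Next, take $g(c)=1/(s+c)$. By (1) and the identity $\frac{m+c}{s+c}=1+\frac{m-s}{s+c}$, equation (2) becomes
$$\frac r{s-k}=\tau-s+\mathbb E\Big[\tau(m-s)A_\lambda+\frac1{A_\lambda}\Big].\tag{3}$$
By the AM–GM inequality, the expectation is at least $2\sqrt{\tau(m-s)}$. Therefore
$$-\tau\,\frac{P'(\tau)}{P(\tau)}\ge(s-k)\Big(\big(\sqrt\tau+\sqrt{m-s}\big)^2-m\Big).\tag{4}$$

It remains to choose the parameters. We may assume $t\le m$, because $L_{m,t}$ increases stochastically with $t$ and $2\sqrt{mt}-t$ is largest at $t=m$. We may also assume that $k=\lfloor2\sqrt{mt}-t-x\rfloor$ is non-negative. Put
$$s=2\sqrt{mt}-t-x/2\qquad\text{and}\qquad u_0=\sqrt m-\sqrt{m-s}>0 .$$
Then $s-k\ge x/2$ and $m-s=(\sqrt m-\sqrt t)^2+x/2$. It follows that
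$$\sqrt t-u_0=\frac{x/2}{\sqrt{m-s}+\sqrt m-\sqrt t}\ge\frac x{4\sqrt m}.$$

For $\tau=u^2$ with $u_0\le u\le\sqrt t$, the right-hand side of (4) is at least $x\sqrt m\,(u-u_0)$. Since $u\le\sqrt m$, we get $-\frac{d}{du}\ln P(u^2)\ge2x(u-u_0)$. Integrating and using $P(u_0^2)\le1$ yields
$$-\ln P(t)\ge x\big(\sqrt t-u_0\big)^2\ge\frac{x^3}{16m}.\qquad\blacksquare$$

### Proof of Theorem 4

Breaking ties can only create conflicts. So we may assume that the weights are $1/M,2/M,\dots,1$, where $M=\binom n2$. Choose a uniformly random ordering $v_1,\dots,v_n$.

A *chain* is a sequence of edges of increasing weights whose right endpoints move strictly to the left. Two conflicting edges form a chain. By Mirsky's theorem, it therefore suffices to find an ordering in which every chain has at most $0.98n$ edges.

Fix a large integer $q$ and let $n\to\infty$. Split the positions into blocks $J_b=(j_{b-1},j_b]$ for $1\le b\le q$, where $j_b=\lfloor bn/q\rfloor$. Consider one block, write $j=j_b$, and let $G_j$ be the subgraph induced by $v_1,\dots,v_j$.

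For fixed $\theta\in[0,1]$, the number of edges of $G_j$ of weight at most $\theta$ has mean $\theta j^2/2+O(n)$. Its variance is $O(n^3)$, because disjoint edges are negatively correlated. Apply Chebyshev's inequality on a fine grid of values $\theta$ and use monotonicity. With probability $1-o(1)$, we obtain
$$\big|\{g\in E(G_j):w(g)\le\theta\}\big|=\theta j^2/2+o(n^2)\quad\text{uniformly in }\theta.\tag{5}$$

Now condition on $V(G_j)$, rank the edges of $G_j$ by weight, and reveal $v_j,v_{j-1},\dots$ in this order. For a set $S\subseteq J_b$ and an integer $0\le r<n^2$, define a walk on the ranks that starts at $r$. For each $i\in S$ in decreasing order, it jumps to the smallest larger rank of an edge of $G_j$ incident to $v_i$. If there is no such rank, this jump and all later jumps have infinite length. Let $\ell(r,S)$ be the total length of the jumps.

Given the past, $v_i$ is uniform among $i$ vertices, and the next $\lfloor y\rfloor$ ranks involve at most $2y$ vertices. So the jump at $i$ has length at most $y$ with probability at most $2y/i$. It therefore stochastically dominates a uniform variable on $[0,i/2]$.

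Put $\beta=4n/(5j^2)$. Since $(1-\mathrm e^{-u})/u\le1/(1+u/2)$ for $u>0$, the conditional expectation of $\exp(-\beta\cdot\text{jump length})$ is at most
$$\frac1{1+\beta i/4}\le\alpha_b:=\frac1{1+q(b-1)/(5b^2)} .$$
Consequently,
$$\mathbb E\sum_{r,S}49^{|S|}\,\mathrm e^{-\beta\ell(r,S)}\le n^2(1+49\alpha_b)^{|J_b|}.$$
By Markov's inequality, with probability $1-o(1)$ all pairs $(r,S)$ satisfy
$$|S|\ln49\le\beta\,\ell(r,S)+|J_b|\ln(1+49\alpha_b)+3\ln n.\tag{6}$$

Fix an ordering for which (5) and (6) hold in all $q$ blocks, and take a chain with $\kappa$ edges. Let $S_b$ be the set of positions in $J_b$ at which its edges end. Let $\eta_b$ be the difference between the largest and the smallest weight of those edges, with $\eta_b=0$ if there are none. Then $\sum_b\eta_b\le1$.

If $S_b\neq\emptyset$, start the walk for $S_b$ one rank below the lightest of these edges. The walk never overtakes the chain, so by (5) its length is at most $\eta_bj_b^2/2+o(n^2)$. Summing (6) over the blocks gives
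$$\kappa\ln49\le n\Big(\frac25+\frac1q\sum_{b=1}^q\ln(1+49\alpha_b)+o(1)\Big).$$
By bounded convergence, as $q\to\infty$ the average tends to
$$\int_0^1\ln\frac{250x+1}{5x+1}\,dx=\frac{251}{250}\ln251-\frac65\ln6<3.398 .$$
For sufficiently large $q$ and $n$, we conclude that $\kappa\le3.8n/\ln49<0.98n$. ∎
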